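\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Flag Spheres with Few Vertices Are Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flag triangulation of the $(d-1)$-sphere has at least $2d$ vertices. Labb\'e and Nevo conjectured that it must be a suspension if it has fewer than $5d/2$ vertices. We deduce their conjecture from a stronger inequality: a flag normal pseudomanifold of dimension $d-1$ that is not a join has at least $3d-1$ vertices. This bound is attained in every dimension. We classify the complexes that attain it, and all of them are boundaries of polytopes. As applications, we obtain sharp lower bounds for all face numbers of flag spheres that are not joins, and we prove the Nevo--Petersen conjecture on $\gamma$-vectors for flag spheres with at most $2d+5$ vertices.
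\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex $\Delta$ is \emph{flag} if each of its minimal nonfaces has two elements. These \emph{missing edges} form a graph $G=G(\Delta)$ on the vertex set of $\Delta$, and the faces of $\Delta$ are the independent sets of $G$. In this paper, the words \emph{neighbor}, \emph{adjacent} and \emph{degree} always refer to $G$. If $G$ has $c$ connected components, with vertex sets $V_1,\dots,V_c$, then
\[
  \Delta \ = \ \Delta[V_1] * \dots * \Delta[V_c] \, ,
\]
where $*$ denotes the join and $\Delta[U]$ is the subcomplex induced on $U$. We call the complexes $\Delta[V_j]$ the \emph{factors} of $\Delta$. We say that $\Delta$ \emph{is a join} if $c\ge2$, and that it \emph{is a suspension} if one of its factors is the two-point complex $S^0$.

A pure $(d-1)$-dimensional complex is a \emph{weak pseudomanifold} if every face with $d-1$ vertices lies in exactly two facets. It is a \emph{normal pseudomanifold} if, in addition, the link of every face with at most $d-2$ vertices (the empty face included) is connected. This class contains the \emph{homology spheres}, in which the link of every face $\sigma$ has the homology of a $(d-1-|\sigma|)$-sphere, and the connected \emph{homology manifolds}, in which this is required only for $\sigma\neq\emptyset$. We use integer homology, but these inclusions hold over any field.

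If $\Delta$ is a $(d-1)$-dimensional homology sphere with $f_i$ faces of dimension $i$, then Gal's \emph{$\gamma$-vector}~\cite{gal} is determined by
\begin{equation}\label{eq:gamma}
  \sum_{i=0}^d f_{i-1}\,x^i \ = \ \sum_{j=0}^{\lfloor d/2\rfloor}\gamma_j\,x^j(1+x)^j(1+2x)^{d-2j} .
\end{equation}
Thus $\gamma_0=1$ and $\gamma_1=f_0-2d$. The polynomial $\gamma_\Delta(t)=\sum_j\gamma_jt^j$ is multiplicative under joins, and the stellar subdivision of an edge $e$ adds $t\,\gamma_{\lk(e)}(t)$ to it~\cite{gal}.

One construction will be central. Given a vertex $z$ of $\Delta$, add three new vertices $z',a,a'$ to $G$, make $z'$ adjacent to all neighbors of $z$, and then add the edges $za$, $aa'$ and $a'z'$. The flag complex $\Delta^z$ with this graph of missing edges is the \emph{expansion} of $\Delta$ at $z$. Equivalently, we suspend $\Delta$ with apexes $a,a'$ and subdivide the edge $\{z,a\}$ by a new vertex $z'$. An expansion raises the dimension by one, adds three vertices, and preserves the number of factors. For homology spheres,
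\begin{equation}\label{eq:expansion}
  \gamma_{\Delta^z}(t) \ = \ \gamma_\Delta(t)+t\,\gamma_{\lk_\Delta(z)}(t) \, .
\end{equation}

\begin{example}\label{ex:small}
The expansion of $S^0$ is a pentagon, whose missing edges again form a $5$-cycle. A second expansion, shown in Figure~\ref{fig:expansion}, gives a flag $2$-sphere with $8$ vertices that is not a join. If we keep expanding at the most recent vertex $a$, we obtain a family of well-covered graphs due to Pinter~\cite{pinter}.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,v/.style={circle,fill,inner sep=2pt}]
  \node[v] (r) at (0,1) {}; \node[v] (s) at (0,0) {};
  \node[v] (p) at (1,1) {}; \node[v] (q) at (1,0) {};
  \node[v,label=right:{$z$}] (z) at (2,0.5) {};
  \draw (z)--(p)--(r)--(s)--(q)--(z);
  \draw[->] (3,0.5)--(4,0.5);
  \node[v] (R) at (5,1) {}; \node[v] (S) at (5,0) {};
  \node[v] (P) at (6,1) {}; \node[v] (Q) at (6,0) {};
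  \node[v,label=above:{$z$}] (Z) at (7,1) {};
  \node[v,label=below:{$z'$}] (Y) at (7,0) {};
  \node[v,label=above:{$a$}] (A) at (8,1) {};
  \node[v,label=below:{$a'$}] (B) at (8,0) {};
  \draw (Z)--(P)--(R)--(S)--(Q)--(Z);
  \draw (P)--(Y)--(Q);
  \draw (Z)--(A)--(B)--(Y);
\end{tikzpicture}
\caption{The missing edges of a pentagon and of its expansion at $z$.}\label{fig:expansion}
\end{figure}

\begin{example}\label{ex:lowest}
Start with $S^0$ and expand $d-1$ times at the same vertex $z$. Each step replaces the link of $z$ by its suspension, so this link always has $\gamma$-polynomial $1$. By \eqref{eq:expansion}, the resulting flag $(d-1)$-sphere has $\gamma$-polynomial $1+(d-1)t$.
\end{example}

A flag normal pseudomanifold of dimension $d-1$ has at least $2d$ vertices, with equality only for the join of $d$ copies of $S^0$ (see \cite{athanasiadis,gal,meshulam}). Labb\'e and Nevo~\cite{labbenevo} studied the flag homology spheres that exceed this minimum by a fixed amount $\gamma_1=\ell$. They showed that such a sphere is a suspension once $d$ is large enough in terms of $\ell$, and derived a flag analogue of Perles' theorem on polytopes with few vertices. The join of $\ell$ pentagons has $d=2\ell$ and is not a suspension, and they conjectured that this example is extremal.

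\begin{conj*}[Labb\'e--Nevo \cite{labbenevo}]
A flag homology sphere of dimension $d-1$ with $d\ge2\gamma_1+1$ is a suspension.
\end{conj*}

We prove this conjecture by counting all factors rather than only the copies of $S^0$.

\begin{theorem}\label{thm:main}
A flag normal pseudomanifold of dimension $d-1$ with $c$ factors has at least $3d-c$ vertices. In particular, if it is not a join, then it has at least $3d-1$ vertices.
\end{theorem}

\begin{corollary}\label{cor:suspension}
A flag normal pseudomanifold of dimension $d-1$ that is not a suspension has at least $5d/2$ vertices, with equality if and only if it is a join of pentagons. Hence the Labb\'e--Nevo conjecture holds.
\end{corollary}

Examples~\ref{ex:small} and~\ref{ex:lowest} show that Theorem~\ref{thm:main} is sharp for every $d$. Equality holds for a complex exactly when it holds for each of its factors, so the next result describes all cases of equality.

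\begin{theorem}\label{thm:equality}
Let $\Delta$ be a flag normal pseudomanifold of dimension $d-1\ge0$ that is not a join. Then $\Delta$ has $3d-1$ vertices if and only if it arises from $S^0$ by $d-1$ expansions. In this case $\Delta$ is obtained from the boundary of the $d$-dimensional cross-polytope by $d-1$ edge subdivisions, and so it is the boundary of a simplicial polytope.
\end{theorem}

To our knowledge, no linear bound for $d$ in terms of $\gamma_1$ was known for non-suspensions, even among boundaries of polytopes. A quadratic bound follows from Choi's recent proof~\cite{choi} of Gal's conjecture, which states that $\gamma_j\ge0$ for every flag homology sphere and all $j$. Indeed, by \eqref{eq:gamma} the degrees in $G$ sum to $\gamma_1^2+5\gamma_1+2d-2\gamma_2$. In a non-suspension every degree is at least two~\cite{labbenevo}, and so $d\le\gamma_1(\gamma_1+3)/2$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:equality} are elementary and do not use Choi's theorem. Combining the two, we get a lower bound theorem for all face numbers.

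\begin{corollary}\label{cor:faces}
Let $d\ge2$ and let $\Delta$ be a flag homology sphere of dimension $d-1$ that is not a join. Then, coefficientwise,
\[
  \sum_{i=0}^d f_{i-1}\,x^i \ \ge \ (1+2x)^d+(d-1)\,x(1+x)(1+2x)^{d-2} .
\]
The sphere of Example~\ref{ex:lowest} attains all of these bounds.
\end{corollary}

The classification also restricts the topology of small flag complexes.

\begin{corollary}\label{cor:manifold}
A connected flag homology manifold of dimension $d-1$ that is not a homology sphere has at least $3d$ vertices.
\end{corollary}

Finally, Nevo and Petersen~\cite{nevopetersen} conjectured that the $\gamma$-vector of a flag homology sphere is the $f$-vector of a balanced simplicial complex, and they verified this for $\gamma_1\le3$. Theorem~\ref{thm:main} reduces the conjecture for $\gamma_1\le\ell$ to spheres of dimension at most $\ell$, and Theorem~\ref{thm:equality} identifies the factors of dimension exactly $\ell$. This gives two more cases.

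\begin{corollary}\label{cor:np}
If $\Delta$ is a flag homology sphere of any dimension with $\gamma_1\le5$, then its $\gamma$-vector is the $f$-vector of a flag complex, and hence of a balanced complex.
\end{corollary}

\section{Proofs}

Throughout, $\Delta$ is a flag normal pseudomanifold of dimension $d-1$ with vertex set $V$ and graph of missing edges $G$. We admit $\Delta=\{\emptyset\}$, with $d=0$ and no factors. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$, and let $N[U]=U\cup N(U)$. We call the elements of $N(U)$ the neighbors of $U$. The link of a face $\sigma$ is
\[
  \lk(\sigma) \ = \ \Delta[V\setminus N[\sigma]] \, ,
\]
and it is again a flag normal pseudomanifold. So is each factor of $\Delta$, being the link of a facet of the join of the other factors. We use three further standard facts.
\begin{enumerate}[{\rm (F1)}]
\item A join of weak pseudomanifolds is a weak pseudomanifold.
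\item No proper subcomplex of $\Delta$ is a weak pseudomanifold of dimension $d-1$. Indeed, any two facets of $\Delta$ are connected by a sequence of facets in which consecutive members share $d-1$ vertices (see, e.g., \cite{bagchidatta}), and a weak pseudomanifold in $\Delta$ that contains one member of such a sequence contains the next.
\item Every vertex $v$ has a neighbor. Indeed, if $\varphi$ is a facet containing $v$, then the vertex that completes $\varphi\setminus\{v\}$ to a second facet is adjacent to $v$.
\end{enumerate}

A \emph{block} of $\Delta$ is a nonempty set $U\subseteq V$ such that $\Delta[U]$ is a weak pseudomanifold, of any dimension. Blocks $U_1,\dots,U_k$ are \emph{separated} if they are pairwise disjoint and no edge of $G$ joins two of them. In that case, for every nonempty $J\subseteq[k]=\{1,\dots,k\}$, the set $U_J=\bigcup_{j\in J}U_j$ is a block by (F1), and
\[
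  N(U_J) \ = \ \bigcup_{j\in J}N(U_j) \, .
\]
For instance, for any vertex $v$ the components of $G-N[v]$ are separated blocks, because they carry the factors of $\lk(v)$.

All of our arguments rest on the following observation.

\begin{lemma}\label{lem:dominate}
Let $U$ be a block with $N(U)\ne\emptyset$, and let $\rho\subseteq U$ be a face. Then some vertex of $N(U)$ has no neighbor in $\rho$.
\end{lemma}

\begin{proof}
Suppose that every vertex of $N(U)$ has a neighbor in $\rho$. This remains true when we enlarge $\rho$ to a facet of $\Delta[U]$. Then every vertex of $U\setminus\rho$ has a neighbor in $\rho$ as well, so $N[\rho]=N[U]$. No edge of $G$ joins $U$ to $V\setminus N[U]$, and therefore
\[
  \Delta[V\setminus N(U)] \ = \ \Delta[U]*\Delta[V\setminus N[U]] \ = \ \Delta[U]*\lk(\rho) \, .
\]
By (F1) this is a weak pseudomanifold, and its facets have $|\rho|+(d-|\rho|)=d$ vertices. It is a proper subcomplex of $\Delta$ because $N(U)\ne\emptyset$. This contradicts (F2).
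\end{proof}

The next lemma is an analogue of Tarsi's lemma~\cite{aharonilinial}, which says that a minimally unsatisfiable formula in conjunctive normal form has more clauses than variables. Blocks play the role of variables and their neighbors play the role of clauses. We adapt the usual proof of that lemma by Hall's marriage theorem.

\begin{lemma}\label{lem:hall}
Let $U_1,\dots,U_k$ be separated blocks, each with at least one neighbor. Then
\[
  |N(U_J)| \ \ge \ |J|+1 \qquad\text{for every nonempty } J\subseteq[k] \, .
\]
\end{lemma}

\begin{proof}
Suppose not, and let $J$ be an inclusion-minimal nonempty set with $|N(U_J)|\le|J|$. We claim that $|N(U_J)|=|J|$. If $|J|=1$, this holds by hypothesis. Otherwise pick $j\in J$; minimality gives $|N(U_J)|\ge|N(U_{J\setminus\{j\}})|\ge|J|$.

Thus $|N(U_I)|\ge|I|$ for every nonempty $I\subseteq J$. By Hall's theorem there are distinct vertices $w_j\in N(U_j)$ for $j\in J$, and they exhaust $N(U_J)$. Choose a neighbor $u_j\in U_j$ of each $w_j$. Since the blocks are separated, $\rho=\{u_j:j\in J\}$ is a face. Every vertex of $N(U_J)$ has a neighbor in $\rho$, which contradicts Lemma~\ref{lem:dominate} for the block $U_J$.
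\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $c(\Delta)$ for the number of factors and put
\[
  \eps(\Delta) \ := \ |V|-3d+c(\Delta) \, .
\]
We show that $\eps(\Delta)\ge0$ by induction on $d$. For $d=0$ we have $\eps(\Delta)=0$.

Let $d\ge1$ and fix a vertex $v$. Let $k(v)$ be the number of components $U$ of $G-N[v]$ with $N(U)\ne\emptyset$. These components are separated blocks, and all of their neighbors lie in $N(v)$. Hence
\begin{equation}\label{eq:degree}
  \deg v \ \ge \ k(v)+1 \, ,
\end{equation}
by Lemma~\ref{lem:hall} if $k(v)\ge1$ and by (F3) if $k(v)=0$.

These $k(v)$ components, together with $N[v]$, form a single component of $G$. The other components of $G-N[v]$ are exactly the other components of $G$. So $c(\Delta)=c(\lk(v))-k(v)+1$. The link has $\deg v+1$ fewer vertices than $\Delta$ and its dimension is one less, which gives
\begin{equation}\label{eq:step}
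  \eps(\Delta) \ = \ \eps(\lk(v))+\bigl(\deg v-k(v)-1\bigr) .
\end{equation}
The first summand is nonnegative by induction and the second by \eqref{eq:degree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suspension}]
The only $0$-dimensional weak pseudomanifold is $S^0$. So if $\Delta$ is not a suspension, then the facets of each factor have at least two vertices, and $c\le d/2$. Theorem~\ref{thm:main} gives
\[
  |V| \ \ge \ 3d-c \ \ge \ \tfrac52\,d \, .
\]
If $|V|=5d/2$, then $c=d/2$, so every factor is a $1$-dimensional normal pseudomanifold, that is, a cycle. Each of these cycles has at least five vertices by Theorem~\ref{thm:main}, and hence exactly five. Conversely, a join of pentagons has $5d/2$ vertices. Finally, for a homology sphere we have $|V|=2d+\gamma_1$, so the inequality $|V|\ge5d/2$ says that $d\le2\gamma_1$.
\end{proof}

For Theorem~\ref{thm:equality} we need to understand equality in Lemma~\ref{lem:hall}. We first treat a single block.

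\begin{lemma}\label{lem:two}
Let $U$ be a block with exactly two neighbors $w$ and $w'$, and put $R=V\setminus N[U]$.
\begin{enumerate}[{\rm (a)}]
\item For every facet $\rho$ of $\Delta[U]$, exactly one of $w,w'$ has a neighbor in $\rho$.
\item The vertices $w$ and $w'$ have the same neighbors in $R$, and they have at least one.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominate}, $w$ and $w'$ cannot both have a neighbor in the same face of $\Delta[U]$. Thus a facet of $\Delta[U]$ that contains a neighbor of $w'$ has link $\Gamma=\Delta[R\cup\{w\}]$ in $\Delta$, and one that contains a neighbor of $w$ has link $\Gamma'=\Delta[R\cup\{w'\}]$. Facets of both kinds exist and $\Delta[U]$ is pure, so $\Gamma$ and $\Gamma'$ are normal pseudomanifolds of the same dimension. A facet of neither kind would have link $\Delta[R\cup\{w,w'\}]$. This would be a normal pseudomanifold of that same dimension properly containing $\Gamma$, contrary to (F2). This proves (a).

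Let $r\in R$ be nonadjacent to $w$, and extend $\{r,w\}$ to a facet $\sigma\cup\{w\}$ of $\Gamma$, where $r\in\sigma\subseteq R$. Since $\sigma$ lies in exactly two facets of $\Gamma$, exactly one vertex of $R\setminus\sigma$ can be added to $\sigma$ to form a face. But $\sigma$ also lies in two facets of $\Gamma'$, so $\sigma\cup\{w'\}$ is a face. Hence $r$ is nonadjacent to $w'$. By symmetry, $w$ and $w'$ have the same neighbors in $R$, and (F3) for $\Gamma$ shows that there is at least one.
\end{proof}

The following lemma parallels a theorem of Davydov, Davydova and Kleine B\"uning~\cite{ddk}: a nontrivial minimally unsatisfiable formula with one more clause than variables has a variable that occurs in exactly two clauses.

\begin{lemma}\label{lem:tight}
In the setting of Lemma~\ref{lem:hall}, suppose that $|N(U_J)|=|J|+1$ for some nonempty $J\subseteq[k]$. Then some $U_j$ has exactly two neighbors.
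\end{lemma}

\begin{proof}
Choose such a set $J$ that is inclusion-minimal, and assume for a contradiction that $|J|\ge2$. By Lemma~\ref{lem:hall} and minimality,
\begin{equation}\label{eq:surplus}
  |N(U_I)| \ \ge \ |I|+2 \qquad\text{for } \emptyset\ne I\subsetneq J \, .
\end{equation}
Fix $j\in J$ and a facet $\tau$ of $\Delta[U_j]$. By \eqref{eq:surplus}, $U_j$ has at least three neighbors. So we can choose distinct $w,w'\in N(U_j)$ such that either both or neither of them has a neighbor in $\tau$.

Again by \eqref{eq:surplus}, the sets $N(U_i)\setminus\{w,w'\}$ with $i\in J\setminus\{j\}$ satisfy Hall's condition, so they have distinct representatives $w_i$. There are $|J|-1$ of these, and so they exhaust $N(U_J)\setminus\{w,w'\}$. Choose a neighbor $u_i\in U_i$ of each $w_i$, and let $\rho$ be the face $\{u_i:i\in J\setminus\{j\}\}$.

The vertex $w$ has no neighbor in $\rho$. Otherwise, adding to $\rho$ a neighbor of $w'$ in $U_j$ would give a face in $U_J$ in which every vertex of $N(U_J)$ has a neighbor, contrary to Lemma~\ref{lem:dominate}. Likewise $w'$ has no neighbor in $\rho$. All other neighbors of $U_j$ lie in $N(\rho)$, and $U_j$ is disjoint from $N[\rho]$ because the blocks are separated. Consequently $U_j$ is a block of $\lk(\rho)$ whose neighbors there are exactly $w$ and $w'$. Lemma~\ref{lem:two}(a), applied in $\lk(\rho)$ to the facet $\tau$, contradicts the choice of $w$ and $w'$.
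\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
A complex that arises from $S^0$ by $d-1$ expansions has $2+3(d-1)=3d-1$ vertices. Each expansion is a suspension followed by an edge subdivision, and subdividing an edge commutes with any later suspension. We may therefore perform all suspensions first, which produces the boundary of the cross-polytope. Stellar subdivisions preserve polytopality, so the last assertion of the theorem follows.

For the converse we use induction on $d$, the case $d=1$ being clear. Let $d\ge2$, let $G$ be connected, and let $|V|=3d-1$, that is, $\eps(\Delta)=0$. For each vertex $v$, both summands in \eqref{eq:step} vanish, so $\deg v=k(v)+1$. The graph $G-N[v]$ is nonempty because $d\ge2$, and each of its components has a neighbor because $G$ is connected. These $k(v)$ separated blocks have at most $\deg v=k(v)+1$ neighbors in total. Lemmas~\ref{lem:hall} and~\ref{lem:tight} now give:
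\begin{equation}\label{eq:star}
  \text{for each $v\in V$, some component of $G-N[v]$ has exactly two neighbors in $G$.}
\end{equation}

In particular, there are blocks with exactly two neighbors. Let $U$ be one of smallest cardinality, with $N(U)=\{w,w'\}$, and put $R=V\setminus N[U]$. Let $A$ and $A'$ be the sets of neighbors in $U$ of $w$ and $w'$, respectively. By Lemma~\ref{lem:two}(a), no face meets both $A$ and $A'$. Thus $A$ and $A'$ are disjoint, and every vertex of $A$ is adjacent to every vertex of $A'$.

We claim that $|A'|=1$. Pick $v\in A$. Then
\[
  A'\cup\{w\} \ \subseteq \ N(v) \ \subseteq \ U\cup\{w\} \, .
\]
So the vertex set of $G-N[v]$ is the disjoint union of $U\setminus N[v]$ and $R\cup\{w'\}$, and no edge joins these two sets. By \eqref{eq:star}, some component $C$ of $G-N[v]$ has exactly two neighbors. Since $C$ is a block and $U$ was chosen smallest, $C$ is not contained in $U\setminus N[v]$. Hence $C\subseteq R\cup\{w'\}$. We have $N(C)\subseteq N(v)\subseteq U\cup\{w\}$, and vertices of $R$ have no neighbors in $U$. If $w'$ were not in $C$, we would get $N(C)\subseteq\{w\}$; so $w'\in C$. By Lemma~\ref{lem:two}(b), $w$ and $w'$ have a common neighbor in $R$, and it belongs to $C$ as well. Therefore $N(C)=A'\cup\{w\}$, which proves the claim. By symmetry $|A|=1$.

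Write $A=\{a\}$ and $A'=\{a'\}$. By Lemma~\ref{lem:two}(a), every facet of $\Delta[U]$ contains exactly one of $a$ and $a'$. Given $u\in U\setminus\{a,a'\}$, take a facet $\rho$ of $\Delta[U]$ containing $u$ and put $\sigma=\rho\setminus\{a,a'\}$. The two facets of $\Delta[U]$ containing $\sigma$ must be $\sigma\cup\{a\}$ and $\sigma\cup\{a'\}$, so $u$ is adjacent to neither $a$ nor $a'$. It follows that the block $\{a,a'\}$ has exactly the two neighbors $w$ and $w'$. By the choice of $U$, we conclude that $U=\{a,a'\}$.

Let $\Gamma=\lk(a')=\Delta[R\cup\{w\}]$, and let $\varphi$ be a facet of $\Gamma$ containing $w$. It lies in two facets of $\Delta$, one of which is $\varphi\cup\{a'\}$. The additional vertex of the other one is not $a$, which is adjacent to $w$. It is not in $R$ either, since $\varphi$ is a facet of $\Gamma$. So it is $w'$, and hence $w$ and $w'$ are nonadjacent.

Together with Lemma~\ref{lem:two}(b), this shows that $G$ arises from $G(\Gamma)$ by adding a vertex $w'$ with the same neighbors as $w$, followed by the path $w,a,a',w'$. In other words, $\Delta=\Gamma^w$. The complex $\Gamma$ is a flag normal pseudomanifold of dimension $d-2$ with $3(d-1)-1$ vertices. It is not a join, since expansions preserve the number of factors. By induction it arises from $S^0$ by $d-2$ expansions.
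\end{proof}

It remains to derive the applications.

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Theorem~\ref{thm:main} gives $\gamma_1\ge d-1$, and $\gamma_j\ge0$ for all $j$ by \cite[Theorem~1.2]{choi}. The polynomials $x^j(1+x)^j(1+2x)^{d-2j}$ in \eqref{eq:gamma} have nonnegative coefficients, so the bound follows. It is an equality when $\gamma_\Delta(t)=1+(d-1)t$, as in Example~\ref{ex:lowest}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
Let $\Delta$ be a connected flag homology manifold with fewer than $3d$ vertices. If $\Delta$ is not a join, then it is the boundary of a polytope by Theorems~\ref{thm:main} and~\ref{thm:equality}. If $\Delta$ is a join, then each factor is the link of a nonempty face and hence a homology sphere. A join of homology spheres is a homology sphere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Both $\gamma$-polynomials and $f$-polynomials are multiplicative under joins, and joins of flag complexes are flag. Moreover, $\gamma_1$ is nonnegative and additive under joins. So we may assume that $\Delta$ is not a join. Theorem~\ref{thm:main} then gives $d\le\gamma_1+1\le6$.

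If $d\le5$, then $\gamma_\Delta(t)=1+\gamma_1t+\gamma_2t^2$ with $0\le\gamma_2\le\gamma_1^2/4$, by the results of Davis--Okun~\cite{davisokun} and Gal~\cite{gal} on flag homology spheres of dimension at most four. There is thus a bipartite graph with $\gamma_1$ vertices and $\gamma_2$ edges, and it is the required flag complex.

If $d=6$, then $\gamma_1=5$ and $\Delta$ has $3d-1$ vertices. By Theorem~\ref{thm:equality}, $\Delta$ is obtained from the boundary of a cross-polytope by edge subdivisions. Aisbett~\cite{aisbett} and Volodin~\cite{volodin} proved that the $\gamma$-vector of every such sphere is the $f$-vector of a flag complex.

Finally, the $f$-vector of a flag complex is also the $f$-vector of a balanced complex, by a theorem of Frohmader~\cite{frohmader}.
\end{proof}

\section{Concluding Remarks}

By \eqref{eq:degree} and \eqref{eq:step}, the quantity $\eps(\Delta)=|V|-3d+c(\Delta)$ does not increase when we pass to a link. It is also additive under joins and invariant under expansions. Theorem~\ref{thm:equality} describes the complexes with $\eps=0$. Is there a similar description for $\eps=1$, that is, for non-joins with $3d$ vertices? The case $d=6$ of this question is all that the proof of Corollary~\ref{cor:np} lacks in order to treat $\gamma_1=6$.

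We used normality only through (F2), for $\Delta$ and its links. We do not know whether Theorem~\ref{thm:main} extends to all flag weak pseudomanifolds. Nor do we expect the bound $3d$ in Corollary~\ref{cor:manifold} to be optimal.

One may also allow minimal nonfaces with up to $m$ elements. The factors then correspond to the components of a hypergraph, and joins of boundaries of simplices take the place of the cross-polytope. For $m\ge3$, what is the smallest number of vertices of such a $(d-1)$-sphere that is not a join?

\end{document}
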